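\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}
\def\uhp{\mathbb{H}}\def\I{\mathrm{i}}\def\mft{\mathfrak{t}}\def\mm{\mathfrak{m}}
\def\qt{\widetilde{q}}\def\qh{\hat{q}}\def\hF{{}_2F_1}

\begin{document}

\begin{center}
{\LARGE\bf A short route to the automorphic forms\\[4pt] of triangle groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Doran, Gannon, Movasati and Shokri determined the Hauptmodul and the (quasi-)automorphic forms of every triangle group with a cusp. We give an elementary proof of their results, including Wolfart's scaling constants at all three corners. It uses no connection formulas and no monodromy. Along one side of the triangle, the inverse of the Hauptmodul is expressed by a weighted mean of a convergent sequence, and the constants follow on passing to the limit. We also correct several of the printed statements.
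\end{abstract}

{\small\tableofcontents}

\section{Introduction}

It has been known since Schwarz \cite{Sch} that a quotient of hypergeometric functions maps a half-plane onto a triangle bounded by circular arcs. For suitable angles, the inverse map is a Hauptmodul $J$ of a \emph{triangle group}. Soon afterwards, Halphen \cite{Hal} and Brioschi \cite{Bri} recast the third order equation satisfied by $J$ as a quadratic system of first order.

The expansions of $J$ were studied much later. Lehner \cite{Leh} and Raleigh \cite{Ral} treated the Hecke groups. In general the coefficients at a corner become rational once the local coordinate is multiplied by a suitable constant (see \cite{Har}), and these constants were computed by Wolfart \cite{Wol}. The arithmetic groups are worked out in \cite{BT}. Doran, Gannon, Movasati and Shokri \cite{DGMS} gave the complete description for all types $(m_1,m_2,\infty)$. Their Theorem 1 determines $J$ at the three corners. Their Theorems 2--4 then give all (quasi-)automorphic forms and relate them to Halphen's system. For later developments see \cite{MS,AJR,BN}.

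The hard part of this description is the constants, because they depend on the position of the triangle and the differential equation does not see it. In \cite{DGMS} the Schwarz map is normalized at an elliptic point by a factor quoted from the literature. It is carried to the other corners by connection formulas, which change with the number of cusps, and the group is identified through monodromy matrices. The values of the constants are then taken from \cite{Wol}.

Our purpose is to show that none of this machinery is needed. We start at the cusp $\I\infty$, put $x=1/J$, and move down the left side of the triangle, on which $x$ increases from $0$ to $1$. There the normalized coordinate $\qt_3$ of the cusp satisfies
\begin{equation}\label{mean}
\log\qt_3=\log x+\frac{\sum_{n\ge0} A_nH_nx^n}{\sum_{n\ge0} A_nx^n}\,,
\end{equation}
where $A_n>0$, $\sum A_n=\infty$, and the $H_n$ are the partial sums of an elementary convergent series. As $x\to1$ the mean on the right tends to $\lim H_n$. This gives the constant at $\I\infty$, whatever the type. The growth of the denominator gives the constant at an elliptic corner, and a reflection gives the remaining ones. No series is used outside its disc of convergence. Theorems 2--4 then reduce to statements about monomials in the logarithmic derivatives of $J$ and $J-1$.

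The ingredients have earlier sources. Determining a Schwarzian from its poles is the classical method of Schwarz and Dedekind (see \cite{BT}). The series in \eqref{mean} are those of Frobenius, and series of this kind are used in \cite{MS} to study the denominators of $J$. The limit of the mean is the Appell--Ces\`aro form of Abel's theorem \cite[Part I, Problem 85]{PS}. The closest antecedent of our use of it is in Krattenthaler--Rivoal \cite[Theorem 1.2 and the remark after it]{KR}. They find, for a family of integral mirror maps, that the canonical coordinate reaches the unit circle at the singular point exactly when the holomorphic solution diverges there. Lattice cones are used to describe section rings by O'Dorney \cite{OD}. The induction on depth in \S5.2 is that of Kaneko--Zagier \cite{KZ}, and solving Halphen's system by logarithmic derivatives is the method of \cite{Hal,Bri,Oh}. Our contribution is the resulting proof, in particular the evaluation of the constants in \S5.1.

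Sections 2 and 3 state the four theorems, numbered as in the arXiv version of \cite{DGMS}. Some assertions printed there are false as they stand, so we state and prove corrected forms; Section 4 lists the changes and the reasons for them. All proofs are in Section 5. Appendix A records the textbook identities that we use.

The following notation is fixed throughout.
\begin{itemize}
\item $\mft=(m_1,m_2,\infty)$: a type, with $2\le m_i\le\infty$, $v_i=1/m_i$, $v_3=0$ and $v_1+v_2<1$;
\item $a=\frac12(1-v_1+v_2)$, $b=\frac12(1-v_1-v_2)$, $c=1-a$, $\lambda=1-b$: these lie in $(0,1)$, and $\lambda+c=1+v_1$, $\lambda-c=v_2$;
\item $h=2\cos\pi v_1+2\cos\pi v_2=4\sin\pi\lambda\,\sin\pi c$, and $\varpi=2\pi\I/h$;
\item a prime on a function is $d/d\tau$; a dot is $q_i\,d/dq_i$, where $i=3$ unless another corner is specified.
\end{itemize}

\section{Direct computation of (quasi-)automorphic forms}

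\subsection{Background}

Let $T$ be the hyperbolic triangle in the upper half-plane $\uhp$ with corners
$$\zeta_1=-e^{-\pi\I v_1}\,,\qquad \zeta_2=e^{\pi\I v_2}\,,\qquad \zeta_3=\I\infty\,.$$
The triangle group $\Gamma_\mft$ consists of the products of an even number of reflections in the sides of $T$. Write $\uhp_\mft$ for $\uhp$ together with the cusps. The local coordinate of $\Gamma_\mft\backslash\uhp_\mft$ at $\zeta_3$ is $q_3=e^{\varpi\tau}$, and we put $\tau_3=\tau$. For $i=1,2$ the local coordinate $q_i$ is given by
$$\tau_i=\frac{\tau-\zeta_i}{\tau-\overline{\zeta_i}}\,,\ \ q_i=\tau_i^{m_i}\quad(m_i<\infty)\,;\qquad
\tau_i=\frac{-1}{\tau-\zeta_i}\,,\ \ q_i=e^{2\pi\I\tau_i}\quad(m_i=\infty)\,.$$
The \emph{normalized Hauptmodul} $J=J_\mft$ is the isomorphism $\Gamma_\mft\backslash\uhp_\mft\to\mathbb{P}^1$ taking $\zeta_1,\zeta_2,\zeta_3$ to $1,0,\infty$. It is the Riemann map of $T$ onto the lower half-plane, continued by reflection (see e.g.\ \cite{Neh}).

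For a matrix $\gamma$ with bottom row $(c',d')$, put $(f|_k\gamma)(\tau)=(c'\tau+d')^{-k}f(\gamma\tau)$ and $X_\gamma=c'/(c'\tau+d')$. An \emph{automorphic form} of even weight $k$ is a meromorphic $f$ with $f|_k\gamma=f$ for all $\gamma\in\Gamma_\mft$, such that $f\cdot(d\tau/d\tau_i)^{k/2}$ is meromorphic in $q_i$ at each cusp $\zeta_i$. The order and value of $f$ at the cusp are those of this function. The order at a point of $\uhp$ is the order in $\tau$ divided by the order of the stabilizer.

For a \emph{quasi-automorphic form} of depth at most $p$ we ask instead that $f|_k\gamma=\sum_{r=0}^pg_rX_\gamma^r$. Here the $g_r$ are meromorphic, independent of $\gamma$, and of at most exponential growth as $\tau_i\to\I\infty$ in vertical strips, for each cusp $\zeta_i$. The form is \emph{holomorphic} if the $g_r$ are holomorphic and this growth is at most polynomial. Its value at a cusp is the limit of $f\cdot(d\tau/d\tau_i)^{k/2}$.

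\subsection{The Hauptmodul at the three corners}

For integers $0<p<n$, and for $i=1,2$, put
\begin{align*}
\Pi(p/n)&=n\prod_{k=1}^{n-1}\Bigl(2-2\cos\frac{2\pi k}{n}\Bigr)^{-\frac12\cos(2\pi kp/n)}\,,\qquad \Pi_\mft=\Pi(c)\,\Pi(\lambda)\,,\\
\mu_i&=\frac{\cos(\pi(v_1-v_2)/2)}{\cos(\pi(v_1+v_2)/2)}\cdot
\frac{\Gamma(1+v_i)\,\Gamma((1-v_i+v_{3-i})/2)^2}{\Gamma(1-v_i)\,\Gamma((1+v_1+v_2)/2)^2}\,.
\end{align*}

\begin{theo}\label{T1}
Let $\qt_i=\alpha_iq_i$, where $\alpha_3=\Pi_\mft\,e^{\varpi\cos\pi v_1}$ and, for $i=1,2$,
$$\alpha_i=(-1)^{i-1}\mu_i^{m_i}\quad(m_i<\infty)\,,\qquad \alpha_i=(-1)^{i-1}\Pi_\mft\quad(m_i=\infty)\,.$$
Then at $\zeta_1,\zeta_2,\zeta_3$ respectively,
\begin{equation}\label{exp}
J=1+\qt_1+\sum_{k\ge2}a_k\qt_1^{\,k}=\qt_2+\sum_{k\ge2}b_k\qt_2^{\,k}=\qt_3^{\,-1}+\sum_{k\ge0}c_k\qt_3^{\,k}\,.
\end{equation}
The expansion at $\zeta_i$ is the only formal series of its shape which satisfies
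\begin{equation}\label{schw}
-2\dddot J\dot J+3\ddot J^2-v_i^2\dot J^2=\dot J^4R(J)\,,\qquad
R(J)=\frac{1-v_2^2}{J^2}+\frac{1-v_1^2}{(J-1)^2}+\frac{v_1^2+v_2^2-1}{J(J-1)}\,.
\end{equation}
The coefficients are given by expressions independent of the type. The $c_k$ lie in $\Q[v_1^2,v_2^2]$. The $a_k$ and $b_k$ lie in this ring with the factors $n^2-v_1^2$, respectively $n^2-v_2^2$, inverted for $1\le n<k$. All conjugates of $\Gamma_\mft$ have the same coefficients.
\end{theo}

\subsection{The ring of automorphic forms}

In Theorems 2--4 we assume $m_1\le m_2$. Let $\mm=\bigoplus\mm_{2k}$ be the graded algebra of holomorphic automorphic forms. For $k\in\Z$ put
$$d_{2k}=k-\lceil kv_1\rceil-\lceil kv_2\rceil\,,\qquad
f_{2k}=(-\dot J)^kJ^{\lceil kv_2\rceil-k}(J-1)^{\lceil kv_1\rceil-k}\,.$$

\begin{theo}\label{T2}
\begin{enumerate}
\item[(i)] We have $f_{2k}=\qt_3^{\,d_{2k}}(1+O(\qt_3))$, and the $f_{2k}J^l$ with $0\le l\le d_{2k}$ form a basis of $\mm_{2k}$. Its dimension is $d_{2k}+1$ for $k\ge0$, and $0$ for $k<0$. A minimal set of generators of $\mm$ is
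$$\begin{array}{ll}
\{f_2,Jf_2\}&\text{if }m_1=m_2=\infty\,,\\
\{f_2,f_4,\dots,f_{2m_1}\}&\text{if }m_1<m_2=\infty\,,\\
\{f_{2l}\}_{2\le l\le m_2}\cup\{J^{d_{2l}}f_{2l}\}_{3\le l\le m_1}&\text{if }m_2<\infty\,.
\end{array}$$
\item[(ii)] Let $L$ be the least common multiple of the finite $m_i$ ($L=1$ if there are none). Then $\Delta=f_{2L}\in\mm_{2L}$ vanishes only on the orbit of $\I\infty$, where its order is $n_\Delta=L(1-v_1-v_2)$. The function $E_{2;\mft}=\dot\Delta/\Delta$ is a holomorphic quasi-automorphic form with
\begin{equation}\label{E2}
E_{2;\mft}|_2\gamma=E_{2;\mft}+\frac{2L}{\varpi}X_\gamma\qquad(\gamma\in\Gamma_\mft)\,.
\end{equation}
Its value is $n_\Delta$ at $\I\infty$ and $0$ at any other cusp $\zeta_i$. The operator $D_kf=\dot f-\frac{k}{2L}E_{2;\mft}f$ takes automorphic forms of weight $k$ to ones of weight $k+2$. The holomorphic quasi-automorphic forms make up the algebra $\mm[E_{2;\mft}]$.
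\end{enumerate}
\end{theo}

\section{Quasi-automorphic solutions of Halphen's equation}

The first equation of the Halphen system in \cite{DGMS} is $t_1'=(a-1)(t_1t_2+t_1t_3-t_2t_3)+(b+c-1)t_1^2$, and the others are its cyclic permutations. With our parameters, regrouping the terms gives
\begin{equation}\label{hal}
\left\{\begin{array}{l}
t_1'+\lambda t_1^2=c\,(t_1-t_2)(t_1-t_3)\,,\\
t_2'+\lambda t_2^2=\lambda\,(t_2-t_1)(t_2-t_3)\,,\\
t_3'+\lambda t_3^2=a\,(t_3-t_1)(t_3-t_2)\,.
\end{array}\right.
\end{equation}
Let $M$ be the product of the finite $m_i$, and put $\qh=\qt_3/(2M^2)$.

\begin{theo}\label{T3}
\begin{enumerate}
\item[(i)] Let $z=1/(1-J)$ and $Q(z)=-\varpi(1-z)^{b-a}$. The following functions, defined near $\I\infty$, solve \eqref{hal}:
\begin{align*}
t_1&=(a-1)\,z\,Q(z)\,\hF(1-a,b,1;z)\,\hF(2-a,b,2;z)\,,\\
t_2&=t_1+Q(z)\,\hF(1-a,b,1;z)^2\,,\\
t_3&=t_1+z\,Q(z)\,\hF(1-a,b,1;z)^2\,.
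\end{align*}
\item[(ii)] With $(t_{1,0},t_{2,0},t_{3,0})=(0,-1,0)$ and $(\kappa_1,\kappa_2,\kappa_3)=2\varpi\,(-cM^2,\lambda M,aM^2)$,
$$t_i=\varpi t_{i,0}+\kappa_i\sum_{n\ge1}\tilde t_{i,n}\qh^{\,n}\,,$$
where the $\tilde t_{i,n}\in\Q[m_1,m_2]$ are independent of the type. Their degree in each variable is at most $2n-2$ for $i=1,3$, and at most $2n-1$ for $i=2$. Evaluation at $m_j=\infty$ means taking the coefficient of that power of $m_j$.
\item[(iii)] If $(t_i)$ is any solution of \eqref{hal} and $\gamma\in\mathrm{SL}(2,\C)$, then the functions $t_i^\gamma=t_i|_2\gamma+X_\gamma/\lambda$ also form a solution.
\end{enumerate}
\end{theo}

For the solution in (i), put
$$E^{(1)}_{2k}=\varpi^{-k}(t_1-t_2)(t_3-t_2)^{k-1}\,,\qquad E^{(2)}_{2k}=\varpi^{-k}(t_1-t_2)^{k-1}(t_3-t_2)\,,$$
and write $E_{4,\mft}=E_4^{(2)}$, $E_{6,\mft}=E_6^{(2)}$.

\begin{theo}\label{T4}
\begin{enumerate}
\item[(i)] The $t_i$ extend to meromorphic quasi-automorphic forms, and $t_i^\gamma=t_i$ for all $\gamma\in\Gamma_\mft$.
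\item[(ii)] The meromorphic automorphic forms generate the field $\C(t_1-t_2,\,t_3-t_2)$.
\item[(iii)] We have $t_1-t_2=-J'/J$, $t_3-t_2=-J'/(J-1)$, and
$$\frac{\varpi}{n_\Delta}E_{2;\mft}=\frac{b-a}{b}t_1-t_2+\frac{a+b-1}{b}t_3\,,\qquad
J=\frac{t_3-t_2}{t_3-t_1}=\frac{E_{4,\mft}^3}{E_{4,\mft}^3-E_{6,\mft}^2}\,.$$
If $m_2<\infty$ then $f_4=E_{4,\mft}$, and $f_6$ equals $E_{6,\mft}$ for $m_1=2$ and $E_{6,\mft}/(J-1)$ otherwise. The only Hauptmodul of the form $\qh^{-1}+O(\qh)$ is $M^2(2J-1+v_1^2-v_2^2)$.
\item[(iv)] If $m_2<\infty$, then $\mm$ is generated by the $E^{(2)}_{2k}$ with $2\le k\le m_2$ and the $E^{(1)}_{2k}$ with $3\le k\le m_1$. If $m_1<m_2=\infty$, it is generated by the $E^{(1)}_{2k}$ with $1\le k\le m_1$.
\end{enumerate}
\end{theo}

\section{Corrections, with checks on modular triangle groups}

The statements above differ from the printed ones of \cite{DGMS} in five respects. Nothing in this section is used in the proofs.

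\begin{itemize}
\item[(a)] At an elliptic corner, the printed $\alpha_i$ is $\mu_i$ with the two cosines interchanged, and without the exponent $m_i$ or the sign. Take $\mft=(2,3,\infty)$. Then $J-1=E_6^2/(E_4^3-E_6^2)$, and Ramanujan's equations give $E_6'(\I)=-\pi\I E_4(\I)^2$. Hence $\alpha_1=4\pi^2E_4(\I)\approx57.47$. This agrees with $\mu_1\approx7.581$, whereas the printed formula gives $\alpha_1\approx0.544$.

\item[(b)] At a cusp, the printed value $\Pi_\mft$ is only the modulus of $\alpha_i$. For $(3,3,\infty)$ we find $\alpha_3=48\sqrt3\,\I$, which agrees with the expansion in \cite[\S4.4]{DGMS}.

\item[(c)] The coefficients $a_k,b_k$ are asserted there to be polynomials in $v_1,v_2$, like the $c_k$. But the recursion in \S5.1 gives
$$a_2=\frac{1-v_1^2-v_2^2}{2(1-v_1^2)}\,,\qquad b_2=-\frac{1-v_1^2-v_2^2}{2(1-v_2^2)}\,,$$
so denominators cannot be avoided. For $(2,3,\infty)$ this is the value $a_2=23/54$ of \cite[\S5.2]{DGMS}.

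\item[(d)] Our $E_{2;\mft}$ is $h$ times the printed one, which is needed for its value at $\I\infty$ to be $n_\Delta$. The law \eqref{E2} and the constant in $D_k$ are also corrected. For $(2,3,\infty)$ we have $L=6$, and they become the usual law for $E_2$ and the usual $k/12$.

\item[(e)] The printed Theorems 3(i), 3(iii) and 4(i) describe $-\lambda t_i$, which solves the system in Halphen's original scaling, while 3(ii) describes $t_i$. We use $t_i$ throughout. In 4(iii), signs and factors $\varpi$ are adjusted to match the values at $\I\infty$, and the formulas for $f_4,f_6$ require $m_2<\infty$.
\end{itemize}

\section{Proofs}

\subsection{Proof of Theorem \ref{T1}}

We do not assume $m_1\le m_2$ here. Both limits that we need come from the following fact.

\begin{lemm}\label{abel}
Let $p_n>0$, with $\sum p_n=\infty$ and $\sum p_nx^n$ convergent for $0\le x<1$. If $r_n\to r$, then $\sum p_nr_nx^n\big/\sum p_nx^n\to r$ as $x\to1^-$.
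\end{lemm}

\begin{proof}
For each $\varepsilon>0$ there is a constant $C$ with $|\sum p_n(r_n-r)x^n|\le C+\varepsilon\sum p_nx^n$ on $[0,1)$, and $\sum p_nx^n\to\infty$.
\end{proof}

\noindent\textbf{Step 1: the differential equation.} Recall that the Schwarzian derivative $\{f,u\}=f_{uuu}/f_u-\frac32(f_{uu}/f_u)^2$ is unchanged by M\"obius transformations of $f$, and satisfies
$$\{f,u\}=\{f,w\}\,w_u^2+\{w,u\}\,,\qquad \{f,u\}=-2y_{uu}/y\quad\text{for }y=f_u^{-1/2}\,.$$

Fix a corner $\zeta_i$, and let $x$ be $J-1$, $J$ or $1/J$ according as $i=1,2$ or $3$. Both $x$ and $q_i$ are local coordinates, so $x=\alpha_iq_i+O(q_i^2)$ for some $\alpha_i\ne0$. We take this as the definition of $\alpha_i$, so that \eqref{exp} holds, and compute its value in Steps 3 and 4. Put
$$t=\log\qt_i\,,\qquad\theta=x\frac{d}{dx}\,,\qquad y=(\theta t)^{-1/2}=1+y_1x+y_2x^2+\cdots\,.$$
Since $\tau$ is a M\"obius function of $e^{v_it}$ (of $t$, if $v_i=0$), we have $\{\tau,t\}=-v_i^2/2$. The chain rule, applied through $t$ and then through $\log x$, gives
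\begin{equation}\label{local}
2x^2\{\tau,x\}=2x^2\{t,x\}-v_i^2(\theta t)^2=1-\frac{4\theta^2y}{y}-\frac{v_i^2}{y^4}\,.
\end{equation}
The right side is holomorphic at $x=0$, with value $1-v_i^2$.

The branches of $\tau(J)$ differ by M\"obius transformations, so $S=2\{\tau,J\}$ is a single-valued holomorphic function of $J\in\C\setminus\{0,1\}$. The left side of \eqref{local} is $(J-1)^2S$ for $i=1$, and $J^2S$ for $i=2,3$. Hence $J^2(J-1)^2S$ is a monic quadratic polynomial, with values $1-v_1^2$ at $1$ and $1-v_2^2$ at $0$. This says that $S=R$. Since $S=2\{t,J\}-v_i^2\dot J^{-2}$ and $\{t,J\}=-\{J,t\}\dot J^{-2}$, we obtain \eqref{schw}.

Let $P(x)\in1-v_i^2+x\,\Z[v_1^2,v_2^2][[x]]$ be $(J-1)^2R$ for $i=1$, and $J^2R$ for $i=2,3$. The second equality in \eqref{local} holds for any formal series $x=\qt_i+\cdots$. For such a series, \eqref{schw} is therefore equivalent to
\begin{equation}\label{yeq}
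4\theta^2y=(1-P)\,y-v_i^2y^{-3}\,.
\end{equation}
The coefficient of $x^n$ expresses $4(n^2-v_i^2)y_n$ as an integer polynomial in $v_1^2,v_2^2,y_1,\dots,y_{n-1}$. So $y$ is unique, and it determines $\qt_i=x\exp\int_0^x(y^{-2}-1)\,dx/x$. In the inverse series $x=\qt_i+2y_1\qt_i^{\,2}+\cdots$, the $k$th coefficient is a polynomial over $\Q$ in $y_1,\dots,y_{k-1}$. This proves the assertions on $a_k,b_k,c_k$. They hold equally for any conjugate group, as we have not yet used the position of $T$.

\medskip\noindent\textbf{Step 2: the series at the cusp.} From now on $i=3$ and $x=1/J$. Equation \eqref{yeq} is then linear, and $ty$ is a second solution because $y^2\theta t=1$. With $\xi=x/(1-x)$ we have $\theta\xi=\xi+\xi^2$ and
$$P-1=(1-v_1^2+v_2^2)\,\xi+(1-v_1^2)\,\xi^2\,.$$
In particular $c_0=-2y_1=(1-v_1^2+v_2^2)/2$. Substitute $y=(1-x)^{(1+v_1)/2}F$. The terms in $\xi^2$ cancel, leaving $\theta^2F=\xi\,((1+v_1)\theta+\lambda c)F$, that is,
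\begin{equation}\label{gauss}
\theta^2F=x(\theta+\lambda)(\theta+c)F\,.
\end{equation}
Write the two solutions as $F=\sum A_nx^n$ and $tF=F\log x+\sum B_nx^n$, where $A_0=1$ and $B_0=0$. Comparing coefficients gives
\begin{align*}
(n+1)^2A_{n+1}&=(n+\lambda)(n+c)A_n\,,\\
(n+1)^2B_{n+1}+2(n+1)A_{n+1}&=(n+\lambda)(n+c)B_n+(2n+\lambda+c)A_n\,.
\end{align*}
Dividing the second equation by the first, we find $B_n=A_nH_n$, with
$$A_n=\frac{(\lambda)_n(c)_n}{n!^2}\,,\qquad H_n=\sum_{k=0}^{n-1}\Bigl(\frac1{k+\lambda}+\frac1{k+c}-\frac2{k+1}\Bigr)\,.$$
Thus for small $x$ we have \eqref{mean}, and also
\begin{equation}\label{wron}
\theta t=(1-x)^{-1-v_1}F^{-2}\,.
\end{equation}
By \eqref{euler},
$$A_n\sim\frac{n^{v_1-1}}{\Gamma(\lambda)\Gamma(c)}\,,\qquad H_n\to H:=2\psi(1)-\psi(\lambda)-\psi(c)\,.$$
So both series converge for $|x|<1$, we have $F>0$ on $[0,1)$, and $\sum A_n=\infty$.

\medskip\noindent\textbf{Step 3: the constant $\alpha_3$.} On the left side of $T$ write $\tau=\zeta_1+\I\eta$. As $\eta$ decreases from $\infty$ to $0$, $x$ increases from $0$ to $1$, and $t=\log\alpha_3+\varpi\tau$ is an analytic function of $x$. Hence \eqref{mean} and \eqref{wron} hold on the whole interval $0<x<1$. Let $x\to1$ in \eqref{mean}. Lemma \ref{abel} gives $t\to H$, so
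\begin{equation}\label{key}
\log\qt_3=t=H+\varpi(\tau-\zeta_1)\,.
\end{equation}
Thus $\alpha_3=e^{H-\varpi\zeta_1}$. To put this in the stated form, use \eqref{digamma}:
$$H=\log\Pi_\mft+\frac\pi2(\cot\pi\lambda+\cot\pi c)=\log\Pi_\mft-\frac{2\pi}{h}\sin\pi v_1\,.$$
As $-\varpi\zeta_1=\varpi\cos\pi v_1+\frac{2\pi}h\sin\pi v_1$, we get $\alpha_3=\Pi_\mft e^{\varpi\cos\pi v_1}$.

\medskip\noindent\textbf{Step 4: the other corners.} Suppose $m_1<\infty$. Lemma \ref{abel}, with $p_n=(v_1)_n/n!$ and $r_n=A_n/p_n$, gives
$$F\sim K(1-x)^{-v_1}\quad(x\to1)\,,\qquad K=\frac{\Gamma(v_1)}{\Gamma(\lambda)\Gamma(c)}\,.$$
Insert this in \eqref{wron} and integrate from $x$ to $1$. By \eqref{key},
$$\frac{2\pi\eta}{h}=H-t\sim\frac{(1-x)^{v_1}}{v_1K^2}\,.$$
Since $J-1\sim1-x$ and $\tau_1\sim\eta/(2\sin\pi v_1)$, the positive quantity $(J-1)^{v_1}/\tau_1$ tends to
$$\frac{4\pi v_1K^2\sin\pi v_1}{h}=\frac{\sin\pi c}{\sin\pi\lambda}\cdot\frac{\Gamma(1+v_1)\,\Gamma(1-c)^2}{\Gamma(1-v_1)\,\Gamma(\lambda)^2}=\mu_1\,,$$
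where we used the reflection formula at $v_1$ and at $c$. Hence $\alpha_1=\mu_1^{m_1}$.

Suppose $m_1=\infty$, so that $\zeta_1=-1$, $h=|1+\zeta_2|^2$ and $e^H=\Pi_\mft$. The reflection $\sigma(\tau)=-1+h/(\overline\tau+1)$ fixes $\zeta_2$ and exchanges $\zeta_1$ with $\zeta_3$, so it preserves $T$. By uniqueness of the Riemann map, $\overline{J\circ\sigma}=J/(J-1)$. Therefore, as $\eta\to0$, \eqref{key} gives
$$J(-1+\I\eta)-1=\frac1{J(-1+\I h/\eta)-1}\sim e^{H-2\pi/\eta}=\Pi_\mft\,q_1\,,$$
and $\alpha_1=\Pi_\mft$.

Finally, let a star refer to the type $(m_2,m_1,\infty)$. The map $\tau\mapsto-\overline\tau$ takes $T$ to $T^*$ and $\zeta_2$ to $\zeta_1^*$, and $q_1^*(-\overline\tau)=\overline{q_2(\tau)}$. By uniqueness again, $J(\tau)=1-\overline{J^*(-\overline\tau)}$, so $\alpha_2=-\overline{\alpha_1^*}$. Since $\mu_1^*=\mu_2$ and $\Pi(1-c)=\Pi(c)$, this is the stated value. \qed

\subsection{Proof of Theorem \ref{T2}}

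Consider the weight 2 forms
$$U=-\frac{\dot J}{J}=1+O(\qt_3)\,,\qquad V=-\frac{\dot J}{J-1}=1+O(\qt_3)\,.$$
Then $V-U=V/J=\qt_3+\cdots$, and
\begin{equation}\label{fUV}
f_{2k}J^l=U^{\lceil kv_1\rceil}V^{\lceil kv_2\rceil}\cdot V^l(V-U)^{d_{2k}-l}\,.
\end{equation}
This gives the leading term of $f_{2k}$.

Since $J$ is a Hauptmodul, $\dot J$ has orders $1-v_1$, $1-v_2$, $-1$ at the three corners, and order $0$ off their orbits. So for integers with $p+r=k$, the monomial $U^pV^r$ has order $p-kv_1$ at $\zeta_1$, order $r-kv_2$ at $\zeta_2$, and order $0$ off these two orbits. If $f\in\mm_{2k}$, then $f/U^k$ has poles only at the pole and the zero of the Hauptmodul $V/U=J/(J-1)$, so it is a Laurent polynomial in $V/U$. Distinct monomials of one weight have distinct orders at $\zeta_1$, and also at $\zeta_2$. Hence $\mm$ has as basis the $U^pV^r$, where $(p,r)$ runs over the lattice points of the cone
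$$p\ge(p+r)v_1\,,\qquad r\ge(p+r)v_2\,.$$
In other words, $\mm_{2k}$ is $U^{\lceil kv_1\rceil}V^{\lceil kv_2\rceil}$ times the homogeneous polynomials of degree $d_{2k}$ in $U,V$. By \eqref{fUV}, the $f_{2k}J^l$ are a basis. The dimension follows, because $-2<d_{2k}-k(1-v_1-v_2)\le0$ gives $d_{2k}\ge-1$ for $k\ge0$ and $d_{2k}<0$ for $k<0$.

The following chain of lattice points runs from one edge of the cone to the other:
\begin{equation}\label{chain}
\begin{array}{ll}
(1,m_1-1),\dots,(1,1),\dots,(m_2-1,1)&\text{if }m_2<\infty\,,\\
(1,m_1-1),\dots,(1,1),(1,0)&\text{if }m_1<m_2=\infty\,,\\
(0,1),(1,0)&\text{if }m_1=m_2=\infty\,.
\end{array}
\end{equation}
Consecutive vectors have determinant $\pm1$, so every lattice point of the cone is a nonnegative integer combination of two of them. No vector in the chain is a sum of two nonzero lattice points of the cone, since these have $p,r\ge1$ in the first case, $p\ge1$ in the second, and $p+r\ge1$ in the third. So the monomials of the chain generate $\mm$. They form a basis of $\mm_+/\mm_+^2$, where $\mm_+$ is the ideal of positive weight, and the other nonconstant monomials span $\mm_+^2$.

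Any homogeneous lift of a basis of $\mm_+/\mm_+^2$ is a minimal set of generators. We check that the listed forms are such a lift, by reducing \eqref{fUV} modulo $\mm_+^2$. If $m_2<\infty$, then $f_4=UV$ and
$$\begin{array}{ll}
f_{2l}\equiv UV^{l-1}\pm U^{l-1}V\,,\quad J^{d_{2l}}f_{2l}=UV^{l-1}&(3\le l\le m_1)\,,\\
f_{2l}\equiv\pm U^{l-1}V&(m_1<l\le m_2)\,.
\end{array}$$
If $m_1<m_2=\infty$, then $f_{2l}\equiv UV^{l-1}$ for $1\le l\le m_1$. In the last case $f_2=V-U$ and $Jf_2=V$. This proves (i).

The orders of $\dot J$ show that $\Delta=(-\dot J)^LJ^{L(v_2-1)}(J-1)^{L(v_1-1)}$ has the stated divisor. So $E_{2;\mft}$ is holomorphic on $\uhp$, with value $n_\Delta$ at $\I\infty$. At another cusp $\zeta_i$ we have $\Delta=\tau_i^{2L}g(q_i)$ with $g(0)\ne0$, whence $\varpi E_{2;\mft}\,d\tau/d\tau_i=2L/\tau_i+O(q_i)\to0$. For any nonzero form $f$ of weight $k$, logarithmic differentiation gives
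\begin{equation}\label{logder}
(f'/f)|_2\gamma=f'/f+kX_\gamma\,.
\end{equation}
This proves \eqref{E2}. Also $D_kf=f\dot u/(2Lu)$ for the automorphic function $u=f^{2L}/\Delta^k$, so $D_kf$ is automorphic of weight $k+2$.

Now let $f$ be holomorphic quasi-automorphic, with $f|_k\gamma=\sum_{r\le p}g_rX_\gamma^r$. Computing $f|_k\gamma\delta$ in two ways gives
$$\sum_r(g_r|_{k-2r}\delta)\,Y^r=\sum_rg_r\,(Y+X_\delta)^r\,,\qquad Y=X_\gamma|_2\delta\,.$$
At each point $Y$ takes infinitely many values as $\gamma$ varies, so we may compare coefficients of $Y^p$. Thus $g_p\in\mm_{k-2p}$. By \eqref{E2}, $f-g_p\,(\varpi E_{2;\mft}/2L)^p$ has smaller depth, and induction finishes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}

We keep $x=1/J$ and $F=\hF(c,\lambda,1;x)$ from \S5.1. The dot is $U\theta$, and $1-x=U/V$. So \eqref{wron} reads $U=(1-x)^{1+v_1}F^2$, or $F^2=U^{-v_1}V^{1+v_1}$. Define $t_i=\varpi T_i$ by
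\begin{equation}\label{Ti}
T_1=-\frac{\dot F}{\lambda F}=\frac1{2\lambda}\Bigl(v_1\frac{\dot U}U-(1+v_1)\frac{\dot V}V\Bigr)\,,\qquad T_2=T_1-U\,,\qquad T_3=T_2+V\,.
\end{equation}
From $V/U=J/(J-1)$ we get $\dot V/V-\dot U/U=V-U=T_3-T_1$. Together with \eqref{Ti}, this gives
\begin{equation}\label{UV}
\dot U/U=-v_2T_1-(1+v_1)T_3\,,\qquad\dot V/V=-(1+v_2)T_1-v_1T_3\,.
\end{equation}
These are exactly the equations obtained by subtracting the second line of \eqref{hal} from the first and from the third. It remains to check the first line. Write \eqref{gauss} as $\theta((1-x)^{1+v_1}\theta F)=\lambda c\,x(1-x)^{v_1}F$. Then
$$\dot T_1+\lambda T_1^2=-\frac{FU}\lambda\,\theta\Bigl(\frac{\dot F}{F^2}\Bigr)
=-\frac{FU}\lambda\,\theta\bigl((1-x)^{1+v_1}\theta F\bigr)=-\frac{c\,xU^2}{1-x}=cU(U-V)\,,$$
as required.

Termwise differentiation of $F$ gives $T_1=-c\,x(1-x)^{1+v_1}F\cdot\hF(c+1,\lambda+1,2;x)$. As $z=x/(x-1)$, the identity \eqref{pfaff} turns our expressions into
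$$T_1=c\,z(1-z)^{-v_2}\,\hF(c,b,1;z)\,\hF(c+1,b,2;z)\,,\qquad U=(1-z)^{-v_2}\,\hF(c,b,1;z)^2\,.$$
Since $V-U=-zU$ and $b-a=-v_2$, these are the formulas of (i).

For (ii), write $T_1=-cs_1$, $T_2=-1+\lambda s_2$, $T_3=as_3$ and $s_0=T_3-T_1$. Then $s_i=\sum_{n\ge1}s_{i,n}\qt_3^{\,n}$ with $s_{0,1}=1$, and \eqref{hal} gives
\begin{equation}\label{s}
\begin{aligned}
\dot s_0&=s_0\,(1+v_2cs_1-\lambda s_2-v_1as_3)\,,\\
\dot s_1&=s_0\,(1-cs_1-\lambda s_2)+\lambda cs_1^2\,,\\
\dot s_3&=s_0\,(1+as_3-\lambda s_2)-\lambda as_3^2\,,\\
\dot s_2&=(1-\lambda s_2)(as_3-cs_1)-acs_1s_3\,.
\end{aligned}
\end{equation}
In this order, the equations express $(n-1)s_{0,n}$, $ns_{1,n}$, $ns_{3,n}$ and $ns_{2,n}$ through coefficients already found. Now $a,c,\lambda$ have degree one in $v_1,v_2$. By induction, $s_{i,n}\in\Q[v_1,v_2]$ has total degree at most $e$, where $e=2n-2$ for $i\ne2$ and $e=2n-1$ for $i=2$. Since $\tilde t_{i,n}=2^{n-1}M^es_{i,n}$, this proves (ii).

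For (iii), the rules $X_\gamma'=-X_\gamma^2$ and $(f|_2\gamma)'=f'|_4\gamma-2X_\gamma\cdot(f|_2\gamma)$ give
$$(t_i^\gamma)'+\lambda(t_i^\gamma)^2=(t_i'+\lambda t_i^2)|_4\gamma\,.$$
Also $t_i^\gamma-t_j^\gamma=(t_i-t_j)|_2\gamma$, so the two sides of \eqref{hal} transform alike. \qed

\subsection{Proof of Theorem \ref{T4}}

Part (i) follows from \eqref{Ti} and \eqref{logder}. We have $t_1-t_2=\varpi U$ and $t_3-t_2=\varpi V$, and a form of weight $2k$ is $U^k$ times a rational function of $J=V/(V-U)$. This gives (ii). The forms $E^{(1)}_{2k}=UV^{k-1}$ and $E^{(2)}_{2k}=U^{k-1}V$ listed in (iv) are the monomials of the chain \eqref{chain}.

In (iii), the formulas for $J,f_4,f_6$ follow from $J=V/(V-U)$ and \eqref{fUV}. A Hauptmodul with its pole at $\I\infty$ is an affine function of $J$, so the one required is $2M^2(J-c_0)$. Lastly, $\Delta=U^{Lv_1}V^{Lv_2}s_0^{n_\Delta}$ with $n_\Delta=2bL$, and the first line of \eqref{s} reads $\dot s_0/s_0=-v_2T_1-T_2-v_1T_3$. With \eqref{UV} we obtain
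$$E_{2;\mft}=-2L\,(v_2T_1+bT_2+v_1T_3)\,.$$
This is the remaining identity, because $b-a=-v_2$ and $a+b-1=-v_1$. \qed

\appendix
\section{Special functions: Formulas used}

These identities can be found in \cite[\S\S1.1, 1.2, 2.2]{AAR}. Write $(s)_n=s(s+1)\cdots(s+n-1)$ and $\psi=\Gamma'/\Gamma$. For $0<s<1$,
\begin{equation}\label{euler}
\frac{(s)_n}{n!}\sim\frac{n^{s-1}}{\Gamma(s)}\,,\qquad
\psi(1)-\psi(s)=\sum_{k\ge0}\Bigl(\frac1{k+s}-\frac1{k+1}\Bigr)\,.
\end{equation}
The other three serve only to rewrite our answers in the form used in \cite{DGMS}. They are the reflection formula $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$, Gauss' formula
\begin{equation}\label{digamma}
\psi(1)-\psi(s)=\log\Pi(s)+\frac\pi2\cot\pi s\qquad(s\in\Q\,,\ 0<s<1)\,,
\end{equation}
and Pfaff's identity, near $x=0$, for the series $\hF(\alpha,\beta,\gamma;x)=\sum_{n\ge0}\frac{(\alpha)_n(\beta)_n}{(\gamma)_n\,n!}x^n$:
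\begin{equation}\label{pfaff}
\hF(\alpha,\beta,\gamma;x)=(1-x)^{-\alpha}\,\hF\Bigl(\alpha,\gamma-\beta,\gamma;\frac{x}{x-1}\Bigr)\,.
\end{equation}

\end{document}
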